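\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Scalar BSDEs with $L\exp\big(\mu\sqrt{2\log(1+L)}\big)$-integrable
terminal values:\\ a short proof in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Hu \cite{FH} showed that a linearly growing scalar backward stochastic
differential equation (BSDE) has a solution when its data are
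$L\exp\big(\mu\sqrt{2\log(1+L)}\big)$-integrable for the critical value of
$\mu$, and that a Lipschitz generator makes the solution unique. This note
derives their full theorem from one change-of-measure inequality, which rests on
a Gaussian integral and the Cauchy--Schwarz inequality in the plane. Neither a
test function nor a subdivision of the time interval is needed.
\end{abstract}

\section{Introduction}

Throughout, $T>0$ is a finite horizon and $B$ is a standard Brownian motion in
$\R^d$ on a complete probability space $(\Omega,\F,\Pp)$, with augmented natural
filtration $(\F_t)_{t\in[0,T]}$. All processes are progressively measurable, and
martingales are taken in their continuous versions. A process $X$ is of class (D)
when the variables $X_\tau$, with $\tau$ ranging over the stopping times in
$[0,T]$, are uniformly integrable. We put $\sgn(y):=\one_{y>0}-\one_{y\le0}$.

The equation under study, written BSDE$(\xi,g)$, is
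\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,\dd s-\int_t^T Z_s\cdot\dd B_s,\qquad t\in[0,T].
\end{equation}
The terminal value $\xi$ is a real $\F_T$-measurable variable. The generator $g$
is real-valued, progressively measurable in $(\omega,t)$ and continuous in
$(y,z)\in\R\times\R^d$. A solution is a pair of processes $(Y,Z)$ such that,
almost surely, $Y$ is continuous,
$\int_0^T(|g(s,Y_s,Z_s)|+|Z_s|^2)\,\dd s<\infty$, and \eqref{bsde} holds.

Given constants $\beta,\gamma>0$, we consider two assumptions, each required
$\dd\Pp\times\dd t$-a.e.\ for all values of the other arguments:
\begin{itemize}
\item[(H1)] $|g(t,y,z)|\le |g(t,0,0)|+\beta|y|+\gamma|z|$;
\item[(H2)] $|g(t,y,z)-g(t,y',z')|\le\beta|y-y'|+\gamma|z-z'|$.
\end{itemize}
The second implies the first. For data in $L^p$ with $p>1$ the theory is
classical \cite{PP,EPQ,LSM,BDHPS}. Hu and Tang \cite{HT} went below every such
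$L^p$. Using a change of measure and a Young-type inequality, they obtained
solutions for $L\exp\big(\mu\sqrt{2\log(1+L)}\big)$-integrable data when
\[
\mu>\mu_0:=\gamma\sqrt T,
\]
and they gave a counterexample for $\mu<\mu_0$. Buckdahn, Hu and Tang \cite{BHT}
added uniqueness for $\mu>\mu_0$.

The case $\mu=\mu_0$ was settled by Fan and Hu \cite{FH}. For existence they
construct a test function, verify a second-order differential inequality for it,
and compare it with the function defining the integrability class. For uniqueness
they use a different estimate on infinitely many successive subintervals. Fan, Hu
and Tang \cite{FHT1,FHT2} later developed the test function method for much more
general generators. O, Kim and Pak \cite{OKP} found another approach to critical
uniqueness, in which Girsanov's theorem links the problem to $L^1$ solutions.

In this note we reprove the theorem of \cite{FH}, stated below as
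Theorem~\ref{main}, starting from the change of measure of \cite{HT}. The
contribution is Lemma~\ref{key}, which yields existence and uniqueness alike.

The idea behind the a priori estimate is as follows. Let
$\ell(x):=\sqrt{2\log(1+x)}$. A solution satisfies
$|Y_t|\le\E_\Q[\eta\,|\,\F_t]$, where $\Q$ is a Girsanov measure and $\eta$
measures the size of the solution and the data at a later time $\tau$. The density
of $\Q$ over $[t,\tau]$ is at most a constant times $e^{\sigma R}$, where
$\sigma^2\le\gamma^2(\tau-t)$ and $\E_\Q[e^{R^2/2}\,|\,\F_t]\le2$. The event
$\{\ell(|Y_t|)^2+R^2>\ell(4\eta)^2\}$ therefore contributes at most
$(1+|Y_t|)/2$, which the left side absorbs. Outside this event the
Cauchy--Schwarz inequality gives
\[
\gamma\sqrt t\,\ell(|Y_t|)+\sigma R\le\gamma\sqrt\tau\,\ell(4\eta),
\]
and the critical exponents appear at both ends. The bound on $e^{R^2/2}$ is an
instance of the method of mixtures of Robbins and Siegmund \cite{RS}; see also
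\cite{PKL}. Once the estimate is known, existence follows by the usual
approximation and localization \cite{LSM,BH06}, which we write out for
completeness.

For uniqueness, we apply the same estimate to $\lambda(Y^1-Y^2)$, where $Y^1,Y^2$
are two solutions, and let $\lambda\to\infty$. A related dilation underlies the
$\theta$-technique of Briand and Hu \cite{BH08}.

Besides basic stochastic calculus, we use only the following classical fact
\cite{PP}, \cite[Theorems 2.1 and 2.2]{EPQ}.
\begin{itemize}
\item[(L)] If $\xi$ and $g$ are bounded and $g$ is uniformly Lipschitz in $(y,z)$,
then BSDE$(\xi,g)$ has exactly one solution with $Y$ bounded and
$\E\int_0^T|Z_s|^2\dd s<\infty$. The process $Y$ is nondecreasing as a function
of the pair $(\xi,g)$.
\end{itemize}

\section{Existence and uniqueness}

For $x,\mu\ge0$, set
\[
\psi(x,\mu):=x\,e^{\mu\ell(x)}=x\exp\Big(\mu\sqrt{2\log(1+x)}\Big).
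\]

\begin{thm}[Fan and Hu \cite{FH}]\label{main}
Suppose that {\rm(H1)} holds and that
$\zeta:=|\xi|+\int_0^T|g(s,0,0)|\,\dd s$ satisfies
$\E[\psi(\zeta,\gamma\sqrt T)]<\infty$. Then BSDE$(\xi,g)$ has a solution $(Y,Z)$
for which $\big(\psi(|Y_t|,\gamma\sqrt t)\big)_{t\in[0,T]}$ is of class {\rm(D)}
and, almost surely,
\begin{equation}\label{est}
|Y_t|\le\psi(|Y_t|,\gamma\sqrt t)\le
C\,\E\big[\psi(\zeta,\gamma\sqrt T)\,\big|\,\F_t\big]+C,\qquad t\in[0,T].
\end{equation}
The constant $C$ depends on $(\beta,\gamma,T)$ alone. Under {\rm(H2)}, there is
exactly one solution with this class {\rm(D)} property.
\end{thm}

Clearly $\psi$ is continuous and nondecreasing in each variable, and
$\psi(x,\mu)\ge x$. As noted in \cite{BHT}, the inequality
$1+cx\le(1+c)(1+x)$ gives $\ell(cx)\le\ell(c)+\ell(x)$. Together with
$x+y\le2\max(x,y)$, this shows that for $c,x,y\ge0$ and $0\le\mu\le\mu_0$,
\begin{equation}\label{dbl}
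\psi(cx,\mu)\le\psi(c,\mu_0)\,\psi(x,\mu),\qquad
\psi\big(c(x+y),\mu\big)\le\psi(2c,\mu_0)\big[\psi(x,\mu)+\psi(y,\mu)\big].
\end{equation}

For an $\R^d$-valued process $q$ with $|q|\le\gamma$, let $\Q$ be the probability
with density $\exp\big(\int_0^Tq_s\cdot\dd B_s-\frac12\int_0^T|q_s|^2\dd s\big)$.
By Girsanov's theorem, $W:=B-\int_0^\cdot q_s\,\dd s$ is a $\Q$-Brownian motion.
Put $K:=e^{\mu_0+\mu_0^2/2}$. The next lemma is the heart of the proof.

\begin{lem}\label{key}
Let $t\in[0,T]$ and let $\tau$ be a stopping time in $[t,T]$. Let $X$ and $\eta$
be finite nonnegative variables, measurable for $\F_t$ and $\F_\tau$
respectively. If $X\le\E_\Q[\eta\,|\,\F_t]$, then
\[
\psi(X,\gamma\sqrt t)\le
K\,\E\big[\psi(4\eta,\gamma\sqrt\tau)\,\big|\,\F_t\big]+\psi(2,\mu_0).
\]
\end{lem}

\begin{proof}
Define
\[
N:=\int_t^\tau q_s\cdot\dd W_s,\qquad
\sigma:=\Big(\int_t^\tau|q_s|^2\dd s\Big)^{1/2}\le\mu_0,\qquad
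R:=\frac{(N-\mu_0)^+}{\sigma},
\]
with $R:=0$ on $\{\sigma=0\}$, where $N$ vanishes. The density of $\Q$ over
$[t,\tau]$ is $e^{N+\sigma^2/2}\le Ke^{\sigma R}$. So for every
$\F_\tau$-measurable $V\ge0$,
\begin{equation}\label{bayes}
\E_\Q[V\,|\,\F_t]\le K\,\E[e^{\sigma R}V\,|\,\F_t].
\end{equation}

For each $r\ge0$ we have $\E_\Q[e^{rN-r^2\sigma^2/2}\,|\,\F_t]\le1$. Averaging
against the probability $\mu_0e^{-\mu_0r}\dd r$ gives $\E_\Q[I\,|\,\F_t]\le1$,
where $I:=\mu_0\int_0^\infty e^{r(N-\mu_0)-r^2\sigma^2/2}\,\dd r$. On $\{R>0\}$,
the substitution $v=\sigma r-R$ yields
\[
I=\frac{\mu_0}{\sigma}\,e^{R^2/2}\int_{-R}^\infty e^{-v^2/2}\,\dd v\ge e^{R^2/2}.
\]
Thus $e^{R^2/2}\le1+I$ everywhere, and
\begin{equation}\label{mix}
\E_\Q\big[e^{R^2/2}\,\big|\,\F_t\big]\le2 .
\end{equation}

Now let $A:=\{\ell(X)^2+R^2\le\ell(4\eta)^2\}$. Outside $A$ we have
$4\eta\le(1+X)e^{R^2/2}$, so \eqref{mix} gives
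$X\le\frac12(1+X)+\E_\Q[\eta\one_A\,|\,\F_t]$. By \eqref{bayes},
\begin{equation}\label{absorb}
X-1\le2K\,\E\big[e^{\sigma R}\eta\one_A\,\big|\,\F_t\big].
\end{equation}
On $A$, the Cauchy--Schwarz inequality and $\sigma^2\le\gamma^2(\tau-t)$ give
\[
\gamma\sqrt t\,\ell(X)+\sigma R\le\sqrt{\gamma^2t+\sigma^2}\,\sqrt{\ell(X)^2+R^2}
\le\gamma\sqrt\tau\,\ell(4\eta).
\]
Multiplying \eqref{absorb} by the $\F_t$-measurable factor
$2e^{\gamma\sqrt t\,\ell(X)}$, we get
\[
2(X-1)\,e^{\gamma\sqrt t\,\ell(X)}\le
K\,\E\big[\psi(4\eta,\gamma\sqrt\tau)\,\big|\,\F_t\big].
\]
If $X\ge2$, the left side is at least $\psi(X,\gamma\sqrt t)$. If $X<2$, then
$\psi(X,\gamma\sqrt t)\le\psi(2,\mu_0)$.
\end{proof}

The lemma gives the a priori estimate on the whole class in which uniqueness is
claimed.

\begin{pro}\label{apriori}
Let $Y$ be an It\^o process, $\dd Y_s=-G_s\,\dd s+Z_s\cdot\dd B_s$, such that
$\big(\psi(|Y_t|,\gamma\sqrt t)\big)_{t\in[0,T]}$ is of class {\rm(D)}. Suppose
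that, for some process $f\ge0$,
\[
\sgn(Y_s)\,G_s\le f_s+\beta|Y_s|+\gamma|Z_s|\qquad\dd\Pp\times\dd s\text{-a.e.}
\]
Let $\zeta\ge|Y_T|+\int_0^Tf_s\,\dd s$ satisfy $\E[\psi(\zeta,\mu_0)]<\infty$.
Then \eqref{est} holds with $C:=K\psi(4e^{\beta T},\mu_0)$.
\end{pro}

\begin{proof}
Take $q:=\gamma\sgn(Y)Z/|Z|$, with $q:=0$ where $Z=0$, and the corresponding $\Q$
and $W$. By Tanaka's formula,
\[
\dd\big(e^{\beta s}|Y_s|\big)\ge
-e^{\beta s}f_s\,\dd s+e^{\beta s}\sgn(Y_s)Z_s\cdot\dd W_s .
\]
Fix $t$ and let
$\tau_n:=\inf\{s\ge t:\int_t^s|Z_r|^2\dd r\ge n\}\wedge T$. Integration over
$[t,\tau_n]$ gives $|Y_t|\le\E_\Q[\eta_n\,|\,\F_t]$, where
$\eta_n:=e^{\beta T}\big(|Y_{\tau_n}|+\int_0^{\tau_n}f_s\,\dd s\big)$. By
Lemma~\ref{key},
\[
\psi(|Y_t|,\gamma\sqrt t)\le
K\,\E\big[\psi(4\eta_n,\gamma\sqrt{\tau_n})\,\big|\,\F_t\big]+C .
\]
By \eqref{dbl}, the variables $\psi(4\eta_n,\gamma\sqrt{\tau_n})$ are dominated by
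a fixed multiple of $\psi(|Y_{\tau_n}|,\gamma\sqrt{\tau_n})+\psi(\zeta,\mu_0)$, so
they are uniformly integrable. Almost surely $\tau_n=T$ for large $n$. Hence they
converge in $L^1(\Pp)$, and their limit is at most
$\psi(4e^{\beta T},\mu_0)\psi(\zeta,\mu_0)$. This proves \eqref{est} for each $t$,
and by continuity for all $t$ at once.
\end{proof}

\begin{rmk}
Without the shift by $\mu_0$ in the definition of $R$, the expectation in
\eqref{mix} is infinite whenever $N/\sigma$ is standard normal. A divergence of
this kind restricts the estimate of \cite{HT} to $\mu>\mu_0$; compare
\cite[Remark 2.6]{FH}. The shift removes it and costs only the factor $e^{\mu_0}$
in $K$.
\end{rmk}

To pass to the limit we use a routine lemma. It is the $L^2$ argument of
\cite{LSM}, localized as in \cite{BH06}.

\begin{lem}\label{limit}
Let $U$ be a continuous process, and let $f\ge0$ satisfy
$\int_0^Tf_s\,\dd s<\infty$ almost surely. For $j\ge1$, let $(Y^j,Z^j)$ solve
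BSDE$(\xi^j,g^j)$, where $|Y^j|\le U$ and
$|g^j(t,y,z)|\le f_t+\beta|y|+\gamma|z|$. Suppose that, almost surely,
$Y^j_t\to Y_t$ for all $t$, and that $g^j\to h$ locally uniformly in $(y,z)$,
$\dd\Pp\times\dd t$-a.e. Then $(Y,Z)$ solves BSDE$(Y_T,h)$ for some $Z$.
\end{lem}

\begin{proof}
For an integer $k>U_0$, let
$\rho:=\inf\{t:U_t+\int_0^tf_s\,\dd s\ge k\}\wedge T$, and let $m$ be the
restriction of $\dd\Pp\times\dd t$ to $\{t\le\rho\}$. On this set $|Y^j|\le k$,
and $G^j:=g^j(\cdot,Y^j,Z^j)$ satisfies $|G^j|\le F+\gamma|Z^j|$ with
$F:=f+\beta k\in L^1(m)$. Apply It\^o's formula to $|Y^j|^2$, with the usual
stopping, and use $2k\gamma|z|\le\frac12|z|^2+2k^2\gamma^2$. This gives
\[
\tfrac12\int|Z^j|^2\,\dd m\le k^2+2k\int F\,\dd m+2k^2\gamma^2T .
\]
It\^o's formula for $|Y^i-Y^j|^2$ then gives
\[
\int|Z^i-Z^j|^2\,\dd m\le\E|Y^i_\rho-Y^j_\rho|^2
+2\int|Y^i-Y^j|\big(2F+\gamma|Z^i|+\gamma|Z^j|\big)\dd m .
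\]
The right side tends to $0$ as $i,j\to\infty$, by dominated convergence and the
Cauchy--Schwarz inequality. So $Z^j$ converges in $L^2(m)$, and the limits for
different $k$ define a single process $Z$. The $G^j$ are uniformly
$m$-integrable and converge in measure to $h(\cdot,Y,Z)$, hence also in $L^1(m)$.
Along a subsequence, both integrals in
\[
Y^j_{t\wedge\rho}=Y^j_0-\int_0^{t\wedge\rho}G^j_s\,\dd s
+\int_0^{t\wedge\rho}Z^j_s\cdot\dd B_s
\]
therefore converge uniformly in $t$, almost surely. Thus $Y$ is continuous and
satisfies the limiting equation on $[0,\rho]$. Finally, almost surely $\rho=T$
for large $k$.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{main}]
For a generator $h\ge0$, define as in \cite{LSM}
\[
h_n(t,y,z):=\inf_{u,v}\big\{h(t,u,v)\wedge n+n|y-u|+n|z-v|\big\},
\]
where the infimum may be taken over rational points. Then $h_n$ is uniformly
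Lipschitz in $(y,z)$ and $0\le h_n\le h\wedge n$. Moreover $h_n\uparrow h$,
locally uniformly in $(y,z)$ by Dini's theorem. Treating positive and negative
parts separately, as in \cite{FHT1}, set
\[
\xi^{n,p}:=\xi^+\wedge n-\xi^-\wedge p,\qquad g^{n,p}:=(g^+)_n-(g^-)_p .
\]
By (L), BSDE$(\xi^{n,p},g^{n,p})$ has a solution whose first component $Y^{n,p}$
is bounded, nondecreasing in $n$ and nonincreasing in $p$. Since
$|\xi^{n,p}|\le|\xi|$ and $|g^{n,p}|\le|g|$, Proposition~\ref{apriori} applies
with $f:=|g(\cdot,0,0)|$ and gives
\begin{equation}\label{approx}
|Y^{n,p}_t|\le\psi(|Y^{n,p}_t|,\gamma\sqrt t)\le
U_t:=C\,\E[\psi(\zeta,\mu_0)\,|\,\F_t]+C .
\end{equation}
Use Lemma~\ref{limit} twice, first as $n\to\infty$ with $p$ fixed, and then as
$p\to\infty$. It shows that $Y:=\inf_p\sup_nY^{n,p}$ is the first component of a
solution of BSDE$(\xi,g)$. In the limit, \eqref{approx} becomes \eqref{est}. The
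class (D) property follows because $U$ is a uniformly integrable martingale.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{main}]
Assume (H2), and let $(Y^1,Z^1)$ and $(Y^2,Z^2)$ be solutions with the stated
class (D) property. For $\lambda>0$, the process $\lambda(Y^1-Y^2)$ has that
property too, by \eqref{dbl}. By (H2), it satisfies the hypotheses of
Proposition~\ref{apriori} with $f=0$ and $\zeta=0$. Hence
$\lambda|Y^1_t-Y^2_t|\le C$ for all $t$, with $C$ independent of $\lambda$.
Letting $\lambda\to\infty$ gives $Y^1=Y^2$. The quadratic variation
$\int_0^T|Z^1_s-Z^2_s|^2\dd s$ of the difference then vanishes, so $Z^1=Z^2$.
\end{proof}

\begin{rmk}
The one-sided variants in \cite[Remarks 2.7 and 2.10]{FH} have the same proof. For
existence it suffices that
\[
\sgn(y)g(t,y,z)\le f_t+\beta|y|+\gamma|z|,\qquad
|g(t,y,z)|\le f_t+H(|y|)+\gamma|z|,
\]
with $H\ge0$ nondecreasing and with $f\ge0$ replacing $|g(\cdot,0,0)|$ in $\zeta$.
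Indeed, $-g^-\le g^{n,p}\le g^+$ preserves both bounds, and in Lemma~\ref{limit}
one takes $F:=f+H(k)$. For uniqueness it suffices that
$\sgn(y-y')\big(g(t,y,z)-g(t,y',z')\big)\le\beta|y-y'|+\gamma|z-z'|$.
\end{rmk}

\end{document}
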